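# The Distance of Raptor Codes and the Kernel of the LT Encoder

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper deals with fixed-rate Raptor codes whose outer code is linear and random. A short proof is given of the theorem of Lázaro, Paolini, Liva and Bauch that characterizes the rate pairs with positive normalized typical minimum distance. The proof rests on the fact that no word has more preimages under a linear encoder than the all-zero word. This leads to two explicit bounds on the growth rate, from which sufficiency and necessity follow without differentiation. The growth rate formula and the linear growth of the minimum distance are also derived from first principles. Finally, a short proof is given of the upper bound on the decoding failure probability of $q$-ary Raptor codes.

## 1 Introduction

Luby transform (LT) codes [1] produce each output symbol as the sum of a few randomly chosen input symbols. If the average degree is bounded, some input symbols are never chosen, and so the encoder has a large kernel. Raptor codes [2] compensate for this by placing an outer code in front of the LT encoder. When they are used at a fixed rate, one would like to know how much outer redundancy is needed to obtain a good minimum distance.

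For linear random outer codes, this question was studied in [3] by the ensemble method of Gallager [4]. The outcome is an exact description of the rate pairs with positive normalized typical minimum distance. Full proofs appeared in [5] and in the dissertation of Lázaro Blasco [6], where the description is Theorem 6. In [7] it was used, without a new proof, to bound erasure decoding thresholds. A related concatenation, with a fixed inner code, was considered in [8].

The proof in [5], [6], which is the only one I know of, has three parts:

- The growth rate is obtained from a chain of Stirling estimates, with the all-one intermediate word treated separately.
- For sufficiency, a limit and a maximum are interchanged. This requires confining the maximizer to a fixed interval by studying a partial derivative.
- For necessity, the growth rate is differentiated along the maximizer, and a degenerate case is excluded by a Taylor expansion.

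In this paper the first part is reduced to the uniform continuity of one bounded function. The other two are replaced by the bounds (5), one of which comes from counting cosets and the other from evaluating a maximum at a single point. The argument also explains the threshold: the outer redundancy must exceed the exponent of the expected size of the LT kernel. In an equivalent form, that exponent was computed for sparse random matrices in [9]. It is derived again here, and no result of the works above is assumed.

Section 2 fixes the ensemble and the notation. Section 3 deals with the distance spectrum, and Section 4 contains the proof of the main theorem. Section 5, which can be read independently, treats the other principal result on Raptor codes in [6], the bound on the probability of decoding failure. Section 6 concludes the paper.

## 2 Background

### 2.1 Raptor Code Ensemble

Fix a degree distribution $\Omega=(\Omega_1,\dots,\Omega_{d_{\max}})$, an inner rate $r_i>0$ and an outer rate $0<r_o\le 1$. For block length $n$, let $h=r_in$ and $k=r_oh$. These are taken to be integers, since rounding changes the exponents below only by $o(1)$. The outer redundancy per output bit is
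$$s:=\frac{h-k}{n}=r_i(1-r_o).$$

The outer code $\mathcal C\subseteq\mathbb F_2^h$ is the null space of an $(h-k)\times h$ matrix of independent uniform bits. Hence each nonzero word lies in $\mathcal C$ with probability $2^{-sn}$.

The LT encoder is the map $\mathbf v\mapsto\mathbf v\mathbf L$, where $\mathbf L$ is an $h\times n$ binary matrix independent of $\mathcal C$. Its columns are independent. Each has weight $j$ with probability $\Omega_j$ and, given its weight, a uniformly chosen support.

Let $w(\cdot)$ denote Hamming weight. The average weight enumerator and its growth rate are
$$A_d:=\mathbb E\,\#\{\mathbf v\in\mathcal C: w(\mathbf v\mathbf L)=d\},\qquad G(\delta):=\lim_{n\to\infty}\frac1n\log A_{\lfloor\delta n\rfloor}.$$

**Definition 1** ([5], [6]). The *normalized typical minimum distance* is
$$\delta^\star:=\begin{cases}0&\text{if }\lim_{\delta\to0^+}G(\delta)\ge0,\\ \inf\{\delta>0:G(\delta)>0\}&\text{otherwise.}\end{cases}$$
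The set of pairs $(r_i,r_o)$ with $\delta^\star>0$ is denoted by $\mathscr P$.

### 2.2 Notation

Logarithms are to base 2 and $H$ is the binary entropy function. We set $\log0=-\infty$, $0\log0=0$ and $0^0=1$. For $\lambda\in[0,1]$ and $\delta\in[0,1)$, let
$$\varrho(\lambda):=\frac12\sum_j\Omega_j\left[1-(1-2\lambda)^j\right],$$
$$f(\delta,\lambda):=r_iH(\lambda)+\delta\log\varrho(\lambda)+(1-\delta)\log(1-\varrho(\lambda)),$$
$$\kappa:=\max_\lambda f(0,\lambda).$$
Maxima over $\lambda$ are taken on $[0,1]$. They exist because $2^{f}$ is continuous in $\lambda$. Note that $\varrho(0)=0$, that $\varrho(1/2)=1/2$, and that $0<\varrho(\lambda)<1$ for $0<\lambda<1$.

We use the standard estimate [10]
$$\frac{2^{aH(b/a)}}{a+1}\le\binom ab\le2^{aH(b/a)},\qquad 0\le b\le a.\tag{1}$$

## 3 Distance Spectrum

In this section the spectrum is first compared with the kernel of the LT encoder, and then its exponent is computed. Both steps concern the inner code alone. Define
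$$N_d:=\mathbb E\,\#\{\mathbf v\in\mathbb F_2^h:w(\mathbf v\mathbf L)=d\},$$
so that $N_0$ is the expected size of the kernel. Since $\mathcal C$ is independent of $\mathbf L$,
$$A_d=2^{-sn}N_d\quad(d\ge1),\qquad A_0-1=2^{-sn}(N_0-1).\tag{2}$$

**Lemma 1.** *For every $d$, we have $N_d\le\binom nd N_0$.*

*Proof.* Fix $\mathbf L$. The preimage of each of the $\binom nd$ words of weight $d$ is either empty or a coset of the kernel. Sum over these words and take expectations. ∎

**Theorem 1** (Growth rate). *We have $N_0=2^{n(\kappa+o(1))}$. Moreover, for $0<\delta<1$,*
$$G(\delta)=H(\delta)-s+\max_\lambda f(\delta,\lambda),\tag{3}$$
*and $\frac1n\log A_d=G(d/n)+o(1)$ uniformly for $d/n$ in any closed subinterval of $(0,1)$.*

*Proof.* Let $p_l$ be the probability that a column of $\mathbf L$ meets a given set of $l$ positions an odd number of times. For an input of weight $l$, the output bits are independent and equal to 1 with probability $p_l$. Thus
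$$N_d=\binom nd\sum_{l=0}^h\binom hl p_l^d(1-p_l)^{n-d}.\tag{4}$$

If the positions of a column were drawn with replacement, the probability of an odd count would be exactly $\varrho(l/h)$. The actual model is obtained by conditioning, for each degree, on the absence of repeated positions. A repetition has probability at most $d_{\max}^2/h$, so
$$|p_l-\varrho(l/h)|\le d_{\max}^2/h.$$

Let $J$ be either $\{0\}$ or a closed subinterval of $(0,1)$. The function
$$\Phi(\delta,\lambda,p):=2^{H(\delta)+r_iH(\lambda)}\,p^\delta(1-p)^{1-\delta}$$
is continuous on the compact set $J\times[0,1]^2$, hence bounded and uniformly continuous there. Uniformly for $\delta=d/n\in J$, we obtain
$$N_d^{1/n}=\max_{0\le l\le h}\Phi(\delta,l/h,p_l)+o(1)=\max_\lambda\Phi(\delta,\lambda,\varrho(\lambda))+o(1).$$
The first equality holds because, by (1) and (4), $N_d$ is within a factor $(n+1)(h+1)$ of $\max_l\Phi(\delta,l/h,p_l)^n$. The second follows from uniform continuity.

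The last maximum is continuous in $\delta\in J$, and it is at least $\Phi(\delta,\frac12,\frac12)\ge\frac12$. We may therefore take logarithms. Since $\log\Phi(\delta,\lambda,\varrho(\lambda))=H(\delta)+f(\delta,\lambda)$, all the claims follow from (2). ∎

**Remark 1.** Working with $n$-th roots keeps every quantity bounded, even when $p_l$ is 0 or 1. This is why no intermediate weight needs separate treatment.

## 4 Positive Distance Region

We now prove the main theorem, and then derive its consequence for a code drawn from the ensemble.

**Theorem 2** (Main theorem; [5, Theorem 3], [6, Theorem 6]). *For every degree distribution $\Omega$,*
$$\mathscr P=\Big\{(r_i,r_o):\ r_i(1-r_o)>\max_\lambda\big[r_iH(\lambda)+\log(1-\varrho(\lambda))\big]\Big\},$$
*and the maximum is attained in $(0,1)$.*

*Proof.* The condition in the statement is $s>\kappa$. We have $f(0,0)=0$ and $f(0,1)\le0$. On the other hand, $f(0,\lambda)>0$ for small $\lambda>0$, because $H(\lambda)/\lambda\to\infty$ while $\log(1-\varrho(\lambda))=O(\lambda)$. So $\kappa$ is attained at some $\lambda_0\in(0,1)$, and $\varrho_0:=\varrho(\lambda_0)$ lies in $(0,1)$.

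For all $0<\delta<1$, we claim that
$$\kappa-s+\delta\log\frac{\varrho_0}{\delta}\ \le\ G(\delta)\ \le\ \kappa-s+H(\delta).\tag{5}$$
The upper bound follows from Lemma 1, together with (1), (2) and $N_0=2^{n(\kappa+o(1))}$. For the lower bound, put $\lambda=\lambda_0$ in (3) and use
$$H(\delta)\ge\delta\log\frac1\delta,\qquad f(\delta,\lambda_0)=\kappa+\delta\log\frac{\varrho_0}{1-\varrho_0}\ge\kappa+\delta\log\varrho_0.$$
By (5), $G(\delta)\to\kappa-s$ as $\delta\to0^+$.

*Sufficiency.* If $s>\kappa$, this limit is negative. Hence $G$ is negative on some interval $(0,\varepsilon)$, and $\delta^\star\ge\varepsilon>0$.

*Necessity.* If $s\le\kappa$, the limit is nonnegative, and $\delta^\star=0$. In fact, (5) shows that $G>0$ on all of $(0,\varrho_0)$. So $\inf\{\delta>0:G(\delta)>0\}=0$ as well, even in the boundary case $s=\kappa$. ∎

**Remark 2.** In [5], [6] the maxima are taken over $(0,1)$ if all degrees are odd, and over $(0,1]$ otherwise. This gives the same value of $\kappa$, since $\lambda_0$ is interior. It also gives the same formula (3), since $f(\delta,\lambda)=-\infty$ at the omitted points when $0<\delta<1$.

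**Remark 3.** Inside $\mathscr P$, the upper bound in (5) also yields an explicit estimate of Gilbert–Varshamov type,
$$\delta^\star\ge H^{-1}(s-\kappa),$$
where $H^{-1}$ takes values in $[0,1/2]$. The right-hand side is defined because $\kappa\ge f(0,\frac12)=r_i-1$, so that $s-\kappa<1$.

As in [5], [6], Theorem 2 is a statement about the average spectrum. To pass to individual codes, let $d_{\min}$ be the least weight of $\mathbf v\mathbf L$ over nonzero $\mathbf v\in\mathcal C$. In particular, $d_{\min}=0$ if two intermediate codewords have the same image. The next result therefore contains both Theorem 7 and Theorem 8 of [6].

**Theorem 3.** *If $(r_i,r_o)\in\mathscr P$ and $0<\delta<\delta^\star$, then $\Pr\{d_{\min}\le\delta n\}$ tends to zero exponentially in $n$.*

*Proof.* We first show that $G$ is strictly increasing on $(0,1/2]$. In terms of the binary Kullback–Leibler divergence $D$, formula (3) reads
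$$G(x)+s=\max_\lambda\big[r_iH(\lambda)-D(x\,\|\,\varrho(\lambda))\big].$$
Let $0<x<x'\le1/2$, and let $\lambda$ be a maximizer for $x$. The maximum is finite, so $0<\varrho(\lambda)<1$. There are two cases.

- If $\varrho(\lambda)\ge x'$, keep $\lambda$. Replacing $x$ by $x'$ strictly decreases the divergence.
- If $\varrho(\lambda)<x'$, move $\lambda$ towards $1/2$ until $\varrho(\lambda)=x'$, which is possible since $\varrho(1/2)=1/2$. The entropy strictly increases, and the divergence at $x'$ is zero.

In both cases $G(x')>G(x)$. Since $G(1/2)=r_i-s>0$, we have $\delta^\star\le1/2$, and hence $G(\delta)<0$.

By the union bound and (2),
$$\Pr\{d_{\min}\le\delta n\}\le\sum_{0\le d\le\delta n}2^{-sn}N_d.$$
Choose $0<\varepsilon<\delta$ with $H(\varepsilon)<s-\kappa$. By Lemma 1, each term with $d\le\varepsilon n$ is at most $2^{n(H(\varepsilon)+\kappa-s+o(1))}$. By Theorem 1 and monotonicity, each remaining term is at most $2^{n(G(\delta)+o(1))}$. Both exponents are negative, and there are at most $n+1$ terms. ∎

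## 5 Upper Bound on the Error Probability

In this section we turn to maximum likelihood (ML) erasure decoding, where the relevant object is again a kernel. The bound below comprises Theorems 1–3 of [6], which extend a result on LT codes from [11]. In [6], and later in [12], a key step is a Fourier computation, written out for fields of characteristic two. Here it is replaced by a first-order recursion valid for every $q$. This is the familiar recursion for returns of a random walk on a complete graph, whose closed walks were already used in [11]. The factor $q-1$ goes back to [13].

Let $\mathcal C\subseteq\mathbb F_q^h$ be a linear outer code, either fixed or drawn independently of the LT encoder. Let $A^o_l$ be its expected number of words of weight $l$. The LT columns have supports chosen as in Section 2.1, and their nonzero entries are independent and uniform on $\mathbb F_q\setminus\{0\}$.

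The receiver collects $m$ output symbols, the erasures being independent of the code. Decoding fails if these symbols do not determine the intermediate codeword. The Krawtchouk polynomials are
$$\mathcal K_j(l):=\sum_i(-1)^i\binom li\binom{h-l}{j-i}(q-1)^{j-i}.$$

**Theorem 4.** *The probability of ML decoding failure satisfies*
$$P_F\le\frac1{q-1}\sum_{l=1}^hA_l^o\,\pi_l^m,\qquad\text{where}\quad\pi_l=\frac1q+\frac{q-1}q\sum_j\Omega_j\frac{\mathcal K_j(l)}{\mathcal K_j(0)}.$$

*Proof.* Let $z_i$ be the probability that $i$ independent uniform nonzero symbols sum to zero. The first $i+1$ symbols sum to zero exactly when the first $i$ do not and the last one cancels their sum. Hence $z_0=1$ and $z_{i+1}=(1-z_i)/(q-1)$, which gives
$$z_i=\frac1q+\frac{q-1}q(1-q)^{-i}.$$

Fix an intermediate word of weight $l$. A column of degree $j$ meets its support in $i$ positions with probability $\binom li\binom{h-l}{j-i}/\binom hj$, and the output symbol is then zero with probability $z_i$. By the definition of $\mathcal K_j$, the mean of $(1-q)^{-i}$ under this distribution is $\mathcal K_j(l)/\mathcal K_j(0)$. So each output symbol is zero with probability $\pi_l$.

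The columns are independent, so the expected number of nonzero words of $\mathcal C$ whose $m$ received symbols all vanish is $\sum_{l\ge1}A_l^o\pi_l^m$. If decoding fails, there is such a word, and taking scalar multiples gives at least $q-1$ of them. Markov's inequality completes the proof. ∎

## 6 Conclusion

The positive distance region of fixed-rate Raptor codes with linear random outer codes has been obtained from a coset count and a single evaluation of the growth rate formula. The proof covers all degree distributions, as well as the boundary of the region, in one argument. It identifies the threshold on the outer redundancy as the exponent $\kappa$ of the expected LT kernel size, and it shows that any excess redundancy $s-\kappa$ guarantees a normalized typical minimum distance of at least $H^{-1}(s-\kappa)$. Counting the outer codewords in the kernel also gives the ML failure bound over every finite field.
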